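# A short proof of Wu's theorem on completely tubing compressible tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wu's theorem, conjectured by Menasco and Zhang, that the strands of a completely tubing compressible tangle fall into at most two parallel families. We also prove its counterpart for 1-vertex graphs. An outermost arc argument and Menger's theorem show that if no two strands are parallel, then no two are homologous up to sign. No handle addition lemma is used, and $S^3$ and $S^2\times S^1$ need no separate treatment.

---

Let $W$ be a compact, connected, orientable 3-manifold bounded by a sphere. A *tangle* $(W,t)$ is given by a union $t=\alpha_0\cup\dots\cup\alpha_m$ of disjoint properly embedded arcs in $W$, its *strands*. We work in the PL category, write $N(\cdot)$ for a regular neighborhood and $\eta(\cdot)$ for its interior, and let the ends of the strands move on $\partial W$ during an isotopy. The exterior $X=W-\eta(t)$ has boundary of genus $m+1$. Let $c_i\subset\partial X$ be the meridian of $\alpha_i$, and put $C=c_0\cup\dots\cup c_m$. Note that $\partial X-C$ is connected.

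Disjoint curves on the boundary of a handlebody form a *primitive* set [G] if they have disjoint dual disks, where a disk dual to a curve crosses it once and misses the other curves of the set. Attaching 2-handles along some of these curves gives another handlebody, on which the remaining ones are primitive.

The tangle is *completely tubing compressible* if $X$ is a handlebody and $C-c_i$ is primitive for every $i$. See [Wu2] for the equivalent definition by tubing, and for the way these tangles arise from reducible surgeries in [CGLS]. By the remark on 2-handles, the property passes to every nonempty set of strands. In particular each strand is a *core arc*, meaning that its exterior is a solid torus.

A *band* is an embedded $I\times I$ in $W$ that meets $\partial W$ in $I\times\partial I$. A family of strands is *parallel* if it is the intersection of $t$ with a band and its members have the form $\{s\}\times I$. The following statement was conjectured by Menasco and Zhang [MZ, Conjecture 5] and proved by Wu [Wu2, Theorem 1].

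**Theorem 1.** *The strands of a completely tubing compressible tangle are core arcs, and they form at most two parallel families, lying in disjoint bands.*

To pass to graphs, cap off $W$ with a ball $B$, obtaining a closed manifold $M$, and cone $\partial t$ to the center $v$ of $B$. Each $\alpha_i$ closes up to a loop $e_i$, and $G=e_0\cup\dots\cup e_m$ is a *1-vertex graph* with exterior $X$. Every 1-vertex graph with at least one edge in a closed orientable 3-manifold arises in this way. An isotopy of $t$ extends by coning to an isotopy of $G$.

Suppose $M=V_1\cup V_2$ is a genus one Heegaard splitting, with $v$ on the splitting torus. Take an annulus in this torus around a longitude of $V_i$ through $v$, pinch a spanning arc to the point $v$, and push everything except $v$ into the interior of $V_i$. The result is a *standard $v$-disk* in $V_i$. Up to isotopy, a loop running lengthwise along it is the core of $V_i$ with one point pulled out to $v$ along a radius of a meridian disk.

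The graph $G$ is *standard* if, after an isotopy, its edges run lengthwise along one standard $v$-disk, or along two, one in each $V_i$. Two are allowed only when $M\cong L(p,q)$ with $2\le q<p/2$. The graph version of the theorem is [Wu2, Theorem 3].

**Theorem 2.** *Let $G$ be a 1-vertex graph with at least one edge in a closed orientable 3-manifold $M$. Then $G$ is standard if and only if every subgraph with at least one edge has a handlebody as its exterior.*

We quote three results, the last only to translate the hypothesis of Theorem 2.

* **Menger's theorem** (see [D, §3.3]). Let $x\neq y$ be vertices of a finite graph. If at least $d$ edges leave every vertex set that contains $x$ but not $y$, then there are $d$ edge-disjoint paths from $x$ to $y$.
* **Bonahon's theorem** [B, Théorème 1]. Up to isotopy, a lens space contains only one torus that splits it into two solid tori.
* **Gordon's theorem** [G, Theorem 1]. A set of disjoint curves on the boundary of a handlebody is primitive if attaching 2-handles along each of its subsets yields a handlebody.

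Wu's proof also uses the last two. In addition, it disposes of $S^3$ and $S^2\times S^1$ with [G, Theorems 1 and 2] and [MZ, Lemma 1], classifies two-edge graphs by a jumping number, and then finds parallel strands with a strengthened form of his handle addition theorem [Wu1]. Here Lemmas 6 and 7 replace all three stages. Lemma 6 also supplies a point taken as evident in the arXiv version of [Wu2], namely that a trivial arc in a solid torus is isotopic to a boundary arc crossing a given $(p,q)$ curve at most $p/2$ times, all in one direction. This can fail for a general trivial arc: for $p=1$ it would unknot the trefoil.

We keep Wu's induction on the number of strands, and the use of homology and of a longitude in Lemma 7 follows [Wu2, Lemmas 6 and 7], which build on [MZ, Proposition 3]. The two-strand case is closely related to the work of Cho and Koda on primitive pairs of disks [CK]. The graph in Lemma 6 is Whitehead's, and Step 2 of that proof is a variant of his cut vertex argument [Wh, St]. The link between minimal Whitehead graphs, cuts and flows appears in [RVW] and [KO].

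If $\alpha_i$ and $\alpha_j$ are parallel, slide $\alpha_j$ across their band until it is a spanning arc of the annulus around a thin tube $N(\alpha_i)$. All such spanning arcs are isotopic, so $t$ is determined up to isotopy by $t-\alpha_j$ and the choice of $\alpha_i$. We say that $t$, or $G$, is obtained by *doubling* $\alpha_i$. If $\alpha_i$ lies in a band, or $e_i$ in a standard $v$-disk, the new copy can be placed beside it in the same band or $v$-disk. Hence doubling preserves both the conclusion of Theorem 1 and the property of being standard. It also gives the easy half of Theorem 2.

**Lemma 3.** *If $G$ is standard, every subgraph with at least one edge has a handlebody as its exterior.*

*Proof.* Such a subgraph comes by repeated doubling from a single standard loop, or from two standard loops, one in each $V_i$. In the first case the exterior is a solid torus. In the second it is the exterior of the two cores joined by a vertical arc, which is the product of a punctured torus and an interval. Each doubling adds a 1-handle to the exterior, since cutting the new exterior along the band restores the old one. ∎

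From now on, disks in $X$ are properly embedded and in general position with respect to each other and to $C$. We need a familiar surgery argument.

**Lemma 4.** *Let $F$ be a disjoint union of disks in $X$, and let $c$ be a curve in a primitive set $C'\subset C$. Among the disks that meet $C'$ in a single point, lying on $c$, let $E$ minimize the number of components of $E\cap F$. Then $E\cap F$ consists of arcs, and each arc cuts its disk of $F$ into two pieces that both meet $C'$.*

*Proof.* Otherwise an innermost circle or an outermost arc cuts off from $F$ a subdisk that misses $C'$ and has interior disjoint from $E$. Surger $E$ along it and keep the component containing the point $E\cap c$. This disk meets $F$ in fewer components. ∎

Call a disk *small* if it meets $C$ in exactly one point, or in exactly two points on different curves.

**Lemma 5.** *If $(W,t)$ is completely tubing compressible, $m\ge1$, and $X$ contains a small disk, then two of the strands are parallel.*

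*Proof.* A small disk meeting $c_i$ and $c_j$ extends through $N(\alpha_i)$ and $N(\alpha_j)$ to a band between these strands. Suppose instead that a disk $D$ meets $C$ in one point, on $c_i$. The frontier $F$ of $N(D\cup c_i)$ is a disk that misses $C$ and separates $D\cup c_i$ from $C-c_i$. Choose $j\ne i$ and apply Lemma 4 with $C'=C-c_i$ and $c=c_j$. The resulting disk $E$ misses $F$, and hence misses $D\cup c_i$. Since $\partial X-C$ is connected, we can band sum $D$ and $E$ along an arc that avoids $C$. This gives a small disk meeting $c_i$ and $c_j$. ∎

The next lemma is the main step.

**Lemma 6.** *Suppose $(W,t)$ is completely tubing compressible, $m\geq 1$, and no two strands are parallel. Then there are disjoint disks $D_0,\dots,D_m$ cutting $X$ into a ball, with the following properties, where $d_i=|D_i\cap c_0|$.*

(a) *For $j\ge1$, the curve $c_j$ crosses $D_j$ once and misses the other disks.*

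(b) *$2\le d_j\le d_0/2$ for $j\ge1$.*

(c) *For each $i$, the curve $c_0$ crosses $D_i$ always in the same direction.*

*Proof.* Dual disks $D_1,\dots,D_m$ for $C-c_0$ cut $X$ into a solid torus. On its boundary, each arc $c_j$ together with the two copies of $D_j$ has a disk neighborhood, so some meridian disk $D_0$ avoids them all. Thus there are systems that cut $X$ into a ball and satisfy (a). Choose one minimizing $\sum d_i$. By Lemma 5 there are no small disks, so $d_j\ge2$ for $j\ge 1$.

On the boundary sphere of the ball we see a graph. Its vertices are the two copies $D_i^+,D_i^-$ of each disk. It has a *black* edge $c_j$ joining $D_j^+$ to $D_j^-$ for each $j\ge1$, and its *red* edges are the arcs of $c_0$. An edge *leaves* a set $A$ of vertices if exactly one of its ends is in $A$. Let $r(A)$ be the number of red edges leaving $A$. Say that $A$ *splits* the index $i$ if it contains exactly one of $D_i^\pm$.

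*Step 1. Two facts about sets of vertices.*

(1) If $A$ splits $i$, and splits no positive index other than $i$, then $r(A)\ge d_i$.

(2) No set $A$ is left by exactly one edge, or by exactly two edges that are not both red.

To see these, take a regular neighborhood in the sphere of the subgraph spanned by $A$. Its boundary crosses each edge leaving $A$ once and misses all other edges, and each of its boundary circles bounds a disk in the ball. In (1), one of these circles separates $D_i^+$ from $D_i^-$. Replacing $D_i$ by the corresponding disk gives a system that cuts $X$ into a ball and satisfies (a). The new disk meets $c_0$ at most $r(A)$ times, so minimality gives (1). A set violating (2) would give a small disk.

Applying (1) to a single vertex shows that no edge is a loop.

*Step 2. For each $b\ge1$ there are a vertex $u=D_j^{\pm}$ and a set $A$, containing neither copy of $D_j$, such that $A$ splits $b$ and no other positive index, and every red edge leaving $A$ ends at $u$.*

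Let $E$ be given by Lemma 4 for $F=\bigcup D_i$, $C'=C-c_b$ and $c=c_0$. If $E$ missed $F$, the set of vertices on one side of $\partial E$ would be left by one red edge and possibly by $c_b$, contrary to (2). So $F$ cuts off at least two outermost subdisks from $E$, and one of them misses $c_0$. This subdisk meets $\partial X$ in an arc $\omega$ that runs from a vertex $u=D_j^\pm$ to itself and crosses no edge except possibly $c_b$.

The complement of $u\cup\omega$ in the sphere has two regions. Let $R$ be the one that does not contain the other copy of $D_j$, and let $A$ be the set of vertices in $R$. Then every red edge leaving $A$ ends at $u$, and no black edge except possibly $c_b$ leaves $A$. Writing $k=r(A)$, we have
$$r(A\cup\{u\})=d_j-k .$$

By Lemma 4, some edge other than $c_b$ runs from $u$ into $R$. It cannot cross $\omega$ and is not a loop, so it ends in $A$. It is therefore red, and $k\ge1$. If $A$ did not split $b$, then $A\cup\{u\}$ would violate (1) with $i=j$. This completes Step 2. In particular $j\neq b$.

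*Step 3. Proof of (b).* Keep the notation of Step 2. By (1), $d_b\le k$. If $j=0$, then (1) also applies to $A\cup\{u\}$ with $i=b$. It gives $d_b\le d_0-k$, and hence $d_b\le d_0/2$. If $j\geq 1$, then $A\cup\{u\}$ is left by exactly two black edges, so (2) gives $d_j-k>0$. In both cases
$$d_b\le k<d_j. \tag{3}$$
When $d_b$ is the largest of $d_1,\dots,d_m$, this forces $j=0$, and (b) follows.

*Step 4. Proof of (c).* Contract each black edge to a point. By (1) with $i=0$ and Menger's theorem, the contracted graph contains $d_0$ edge-disjoint paths from $D_0^+$ to $D_0^-$. Direct the red edges on these paths accordingly. For a vertex $x$ of the original graph, let $f(x)$ be the number of edges directed out of $x$ minus the number directed into $x$. Then
$$f(D_i^+)=-f(D_i^-),\qquad |f(D_i^\pm)|\le d_i ,$$
and the inequality is an equality for $i=0$.

We claim that equality holds for every $i$. If not, choose an index $b$ for which it fails, with $d_b$ as large as possible, and take $u$, $j$, $A$, $k$ as in Step 2. By (3), equality holds for $j$. So the red edges at $u$ all point toward $u$ or all point away from it, and
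$$\sum_{x\in A}f(x)=\pm k .$$
Only the indices split by $A$ contribute to this sum. If $A$ does not split $0$, we get $|f(D_b^+)|=k\ge d_b$. If $A$ splits $0$, then $j\ge1$, so $k<d_0/2$ by (3) and (b), and we get $|f(D_b^+)|\ge d_0-k>d_b$. Both contradict the choice of $b$.

Thus, for each $i$, all red edges at one copy of $D_i$ point inward and all those at the other copy point outward. These directions fit together to an orientation of $c_0$ in which it crosses each $D_i$ in one direction only. ∎

We now read off the homology classes of the edges. The first paragraph of the next proof is all that Theorem 1 requires.

**Lemma 7.** *Under the hypotheses of Lemma 6, the tangle has exactly two strands and $G$ is standard.*

*Proof.* The solid tori $U=B\cup N(\alpha_0)$ and $V=W-\eta(\alpha_0)$ form a Heegaard splitting of $M$. The first has core $e_0$ and meridian $c_0$, and the second has meridian $\mu=\partial D_0$. By (b) and (c), $M$ is a lens space and $[e_0]$ generates $H_1(M)\cong\mathbb Z_p$, where $p=d_0\ge4$. For $j\ge1$ the disk $D_j$ gives the relation $[e_j]=\pm d_j[e_0]$, so $[e_j]\ne\pm[e_0]$ by (b). The numbering of the strands was arbitrary, so no two edges are homologous up to sign. On the other hand, each edge has a solid torus as its exterior, and by Bonahon's theorem it is isotopic to the core of $U$ or of $V$. Therefore $m=1$, and $e_1$ is homologous up to sign to the core of $V$.

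Let $T=\partial V$. Extending $D_1$ through $N(\alpha_1)$ shows that $\alpha_1$ is parallel in $V$ to an arc $\sigma\subset T-\mu$ that crosses $c_0$ exactly $d_1$ times, all in one direction. The curves $\mu$ and $c_0$ cut $T$ into $p$ rectangles, arranged cyclically in each of the annuli $T-\mu$ and $T-c_0$. Since $0<d_1<p$, the arc $\sigma$ visits no rectangle twice, and its ends lie in different rectangles.

Join these ends by an arc $\beta$ in $T\cap\partial B\subset T-c_0$ that goes the shorter way around the annulus. It crosses $\mu$ in one direction, say $\ell$ times, with $1\le\ell\le p/2$. Up to sign, $e_1$ is homologous to $\sigma\cup\beta$, hence to $\ell$ times the core of $V$. That core generates $H_1(M)$, so $\ell=1$.

The two end rectangles are thus adjacent across $\mu$. As $\sigma$ separates neither of them, we can choose $\beta$ with interior disjoint from $\sigma$. Then $\lambda=\sigma\cup\beta$ is a longitude of $V$ crossing $c_0$ exactly $d_1$ times in one direction. Hence $M\cong L(p,d_1)$, and $2\le d_1<p/2$ because $d_1$ is prime to $p$.

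Lengthening $\sigma$ along $\beta$ gives an isotopy of $t$, after which $\alpha_1$ is a pushed-in copy of $\lambda$ minus a short arc. Move $v$ radially through $B$ out to this short arc. Now $e_1$ is $\lambda$ pushed into $V$ away from $v$, and $e_0$ is the core of $U$ pulled out to $v$ along a radius. So $G$ is standard. ∎

*Proof of Theorem 2.* One direction is Lemma 3. For the other, let $(W,t)$ be the tangle of $G$. Attaching 2-handles to $X$ along a subset of $C-c_i$ gives the exterior of a subgraph containing $e_i$, which is a handlebody. By Gordon's theorem, $(W,t)$ is completely tubing compressible.

We use induction on $m$. If $m=0$, then $G$ is the core of a Heegaard solid torus and so is standard. Let $m\ge1$. If no two strands are parallel, Lemma 7 applies. Otherwise $G$ is obtained by doubling an edge of a subgraph, which is standard by induction. Hence $G$ is standard. ∎

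*Proof of Theorem 1.* We saw at the outset that the strands are core arcs. If there are at most two, take a thin band along each. If there are more, two of them are parallel by Lemma 7. Then $t$ is obtained by doubling a strand of a completely tubing compressible tangle with fewer strands, and the theorem follows by induction. ∎

**References**

[B] F. Bonahon, *Difféotopies des espaces lenticulaires*, Topology 22 (1983), 305–314.

[CGLS] M. Culler, C. McA. Gordon, J. Luecke and P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987), 237–300.

[CK] S. Cho and Y. Koda, *Connected primitive disk complexes and genus two Goeritz groups of lens spaces*, arXiv:1505.04993.

[D] R. Diestel, *Graph Theory*, Graduate Texts in Mathematics 173, Springer.

[G] C. McA. Gordon, *On primitive sets of loops in the boundary of a handlebody*, Topology Appl. 27 (1987), 285–299.

[KO] S. Kim and S. Oum, *Hyperbolic surface subgroups of one-ended doubles of free groups*, J. Topol. 7 (2014), 927–947.

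[MZ] W. Menasco and X. Zhang, *Notes on tangles, 2-handle additions and exceptional Dehn fillings*, Pacific J. Math. 198 (2001), 149–174.

[RVW] A. Roig, E. Ventura and P. Weil, *On the complexity of the Whitehead minimization problem*, Internat. J. Algebra Comput. 17 (2007), 1611–1634.

[St] J. Stallings, *Whitehead graphs on handlebodies*, in Geometric Group Theory Down Under, de Gruyter, 1999, 317–330.

[Wh] J. H. C. Whitehead, *On certain sets of elements in a free group*, Proc. London Math. Soc. 41 (1936), 48–56.

[Wu1] Y.-Q. Wu, *A generalization of the handle addition theorem*, Proc. Amer. Math. Soc. 114 (1992), 237–242.

[Wu2] Y.-Q. Wu, *Completely tubing compressible tangles and standard graphs in genus one 3-manifolds*, arXiv:math/0011007; published as *Standard graphs in lens spaces*, Pacific J. Math. 220 (2005), 389–397. Our numbering and comparisons, including the numbered citations of [MZ] and [G], follow the arXiv version.
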